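# One short proof for private Count-Min and private CountSketch

Claude

*Autonomous unpublished manuscript*

## Abstract

The main result of Zhao, Qiao, Redberg, Agrawal, El Abbadi and Wang [1, Theorems 3.1 and 3.2] says that Count-Min and CountSketch, initialized with Gaussian noise, are private and remain accurate. We prove both theorems together, without invoking the accuracy theorem for either non-private sketch. The accuracy proof uses only monotonicity, Markov's inequality, a Gaussian tail and union bounds.

Three constants in the printed theorems are false, as we show by counterexample. We prove those three assertions with corrected absolute constants, and every other assertion exactly as printed.

## 1. Setting and previous results

A database, after any insertions and deletions, has frequencies $f(x)\ge0$ with $\sum_x f(x)=N$. Neighboring databases differ by replacing one item. A mechanism is *$\rho$-zCDP* if its output densities $p,q$ on neighboring databases satisfy
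$$D_\alpha(p\|q):=\frac1{\alpha-1}\ln\int p^\alpha q^{1-\alpha}\le\rho\alpha\qquad\text{for all }\alpha>1.$$

Both private sketches store a $d\times w$ table
$$C[r,j]=b+Z_{rj}+\sum_{y:\,h_r(y)=j}g_r(y)f(y)$$
and, once the updates have ended, answer a query $x$ with
$$\widehat f(x)=Q\Big(\big(g_r(x)\,C[r,h_r(x)]\big)_{r=1}^d\Big).$$
The hash values $h_r(y)$ are uniform in $\{1,\dots,w\}$, the $Z_{rj}$ are $\mathcal N(0,\sigma^2)$, and all random choices are independent, as in [1]. The two sketches differ as follows, where $E>0$ is a parameter.

| | signs $g_r(y)$ | offset $b$ | rule $Q$ |
|---|---|---|---|
| Count-Min | $1$ | $E$ | minimum |
| CountSketch | uniform in $\{\pm1\}$ | $0$ | median |

For even $d$, the median is the mean of the two middle values. Let $\widetilde f(x)$ be the non-private answer, computed with the same hashes and signs but with $b=0$ and $Z=0$.

**The statement in [1].** For $\beta,\gamma\in(0,1)$ and $\rho>0$, that paper sets
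$$d=\log_2\frac2\beta,\qquad w=\frac1\gamma,\qquad \sigma^2=\frac d\rho,\qquad E=E_0:=\sqrt{\frac{2d}\rho\log_2\frac{4d}{\gamma\beta}},\tag{P}$$
treating $d$ and $w$ as integers. (Base 2 is inferred from the numerical example in its Appendix C.) It asserts:

- Both sketches are $\rho$-zCDP, and CountSketch is unbiased.
- With probability at least $1-\beta$, for all $x$, the difference $\widehat f(x)-\widetilde f(x)$ lies in $[0,2E]$ for Count-Min and in $[-E,E]$ for CountSketch.
- For each $x$, with probability at least $1-\beta$, Count-Min has $0\le\widehat f(x)-f(x)\le\gamma N+2E$, and CountSketch has $|\widehat f(x)-f(x)|\le\gamma N+E$.

**Known proofs.** The simplest proof of the whole statement that I know is the one in [1]. It bounds the largest noise and treats the minimum and median separately. It then imports the accuracy theorems of Cormode and Muthukrishnan [2] and of Charikar, Chen and Farach-Colton [3]. The route through [3] separates out the heavy items, computes the variance of the rest, and applies Chebyshev's and Chernoff's inequalities. Its $\ell_2$ guarantee must then be converted into one involving $N$.

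Pagh and Thorup [4] independently found private CountSketch. Building on Minton and Price [5], they proved a sharper pointwise bound. That bound does not give the uniform comparison with $\widetilde f$, and does not cover Count-Min.

## 2. The theorem and what is new

Put $(\kappa,c)=(1,2)$ for Count-Min and $(\kappa,c)=(2,16)$ for CountSketch.

**Theorem.** *Let $d,w\ge1$ be integers, $\sigma>0$, $0<\beta<1$, and $E\ge\sigma\sqrt{2\ln(2dw/\beta)}$.*

1. *With probability at least $1-\beta/2$, simultaneously for all $x$,*
$$|\widehat f(x)-\widetilde f(x)-b|\le E.$$
2. *If $d\ge\log_2(2/\beta)$, then for each $x$, with probability at least $1-\beta$,*
$$\begin{aligned}0\le\widehat f(x)-f(x)&\le cN/w+2E&&\text{for Count-Min},\\ |\widehat f(x)-f(x)|&\le cN/w+E&&\text{for CountSketch}.\end{aligned}$$
3. *CountSketch is unbiased: $\mathbb E\widehat f(x)=f(x)$.*
4. *Releasing the table, hashes and signs, and hence answering any number of queries, is $(\kappa d/\sigma^2)$-zCDP.*

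This recovers the result of [1] in two ways.

**Keeping the printed algorithm.** The parameters (P) satisfy the hypotheses. Every printed assertion follows, except that the two terms $\gamma N$ become $2\gamma N$ and $16\gamma N$, and CountSketch is $2\rho$-zCDP. Section 4 shows that all three assertions need correcting. I do not claim that the accuracy constants 2 and 16 are optimal.

**Keeping the printed conclusions.** Keep $d$ and take

- $w=2/\gamma$, $\sigma^2=d/\rho$, $E=E_0$ for Count-Min;
- $w=16/\gamma$, $\sigma^2=2d/\rho$, $E=2E_0$ for CountSketch.

With $K=4d/(\gamma\beta)\ge8$, the hypothesis on $E$ reads $\ln K\le\log_2K$ and $\ln(8K)\le2\log_2K$ respectively, and both hold. All the printed conclusions follow, with the same orders of space, time and error.

**What is new.** The contribution is a single self-contained proof, together with the corrections. The two imported accuracy theorems are replaced by the one line (3) below. There is no heavy-item split, variance computation, Chernoff bound or norm conversion. The separate perturbation arguments for the minimum and median are replaced by the one line (2).

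The ingredients themselves are known. The first-moment bound comes from [2]. I recall its use for CountSketch, with a union bound over sets of rows, from Larsen, Pagh and Tětek [6]. The largest-noise bound and the sign flip are as in [1], and the Gaussian divergence calculation is standard [7]. All are proved here. I could not search the literature, so my comparison is with the proofs I know.

## 3. Proof

For an item $x$, define the collision error and the noise in row $r$ by
$$e_r=\sum_{y\ne x:\ h_r(y)=h_r(x)}g_r(x)g_r(y)f(y),\qquad z_r=g_r(x)Z_{r,h_r(x)}.$$
Both rules $Q$ are nondecreasing in each coordinate, and adding a constant to all coordinates adds that constant to $Q$. Since $g_r(x)b=b$ in both sketches,
$$\widetilde f(x)=f(x)+Q(e),\qquad \widehat f(x)=f(x)+b+Q(e+z).\tag{1}$$

**Part 1.** Let $M=\max_{r,j}|Z_{rj}|$. Applying $Q$ to the coordinatewise inequalities $e-M\le e+z\le e+M$ gives
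$$|\widehat f(x)-\widetilde f(x)-b|\le M\qquad\text{for every }x.\tag{2}$$
For independent standard normals $G,G'$ and $t\ge0$, we have $\Pr(|G|>t)\le\Pr(G^2+G'^2>t^2)=e^{-t^2/2}$. Hence $\Pr(M>E)\le dw\exp(-E^2/2\sigma^2)\le\beta/2$.

**Part 2.** Each $y\ne x$ collides with $x$ in row $r$ with probability $1/w$, so $\mathbb E|e_r|\le N/w$. Call row $r$ *bad* if $|e_r|>cN/w$. The rows are independent, and by Markov's inequality each is bad with probability at most $1/c$.

If $|Q(e)|>cN/w$, then at least $m$ rows are bad, where $m=d$ for Count-Min (because $e\ge0$) and $m=\lceil d/2\rceil$ for CountSketch. A union bound over sets of $m$ rows gives
$$\Pr\big(|Q(e)|>cN/w\big)\le\binom dm c^{-m}\le2^{-d}\le\beta/2.\tag{3}$$
The middle step is an equality for Count-Min, and follows from $2^d\,16^{-d/2}=2^{-d}$ for CountSketch. Now add Part 1, using $\widehat f(x)-f(x)=Q(e)+\big(\widehat f(x)-\widetilde f(x)\big)$ and, for Count-Min, $Q(e)\ge0$.

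**Part 3.** Negate every $Z_{rj}$ and every $g_r(y)$ with $y\ne x$. This preserves the joint distribution and negates $e+z$, hence also its median. That median is integrable, being at most $N+M$ in absolute value. So its mean is zero, and (1) gives the claim.

**Part 4.** Fix the hashes and signs. On neighboring databases, the table has Gaussian densities $p,q$ with covariance $\sigma^2I$ and means $u,v$. Each row of $u-v$ is a difference of two signed standard basis vectors. Its squared norm is at most 4, and at most 2 when both signs are positive. Thus $\|u-v\|^2\le2\kappa d$.

Completing the square,
$$\alpha\|s-u\|^2+(1-\alpha)\|s-v\|^2=\|s-\alpha u-(1-\alpha)v\|^2-\alpha(\alpha-1)\|u-v\|^2,$$
so
$$\int p^\alpha q^{1-\alpha}=\exp\frac{\alpha(\alpha-1)\|u-v\|^2}{2\sigma^2}\le\exp\frac{\alpha(\alpha-1)\kappa d}{\sigma^2}.\tag{4}$$
The hashes and signs have the same law under both databases, so averaging (4) over them proves the claim for the joint release. Query answers are computed from this release, and applying the same randomized map to two distributions cannot increase $D_\alpha$ (the data-processing inequality [8]). $\blacksquare$

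## 4. Why the three printed constants must change

This section is not used in the proof. Throughout, the parameters are those of (P).

### The two pointwise bounds

Take $\gamma=1/3$ and $\beta=1/64$, so that $w=3$ and $d=7$. Let two items have frequency $N/2$ each, and query a third item $x$, which has $f(x)=0$.

For Count-Min, a row has $e_r\ge N/2$ with probability $1-(2/3)^2=5/9$. Therefore
$$\Pr\big(\widetilde f(x)\ge N/2\big)=(5/9)^7>1/64.$$

For CountSketch, each of the two items contributes $N/2$, $-N/2$ or $0$ to $e_r$, with probabilities $\frac16,\frac16,\frac23$. So $e_r\ge N/2$ with probability $\frac1{36}+2\cdot\frac16\cdot\frac23=\frac14$, and
$$\Pr\big(\widetilde f(x)\ge N/2\big)\ge\binom74\Big(\frac14\Big)^4\Big(\frac34\Big)^3=\frac{945}{16384}>\frac1{64}.$$

By (2), $\widehat f(x)\ge\widetilde f(x)-M$, and neither $E$ nor the law of $M$ depends on $N$. For large $N$, both sketches therefore have
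$$\Pr\big(\widehat f(x)-f(x)>\gamma N+2E\big)>\beta.$$
Reading (P) with natural logarithms does not help, since $d=7$ then corresponds to the smaller value $\beta=2\exp(-7)$.

### Privacy of CountSketch

The sensitivity calculation in [1] overlooks collisions with opposite signs. Consider the neighboring one-item databases $\{x\}$ and $\{y\}$. With probability $(2w)^{-d}$, the two items collide with opposite signs in every row, and then $\|u-v\|^2=4d$. By the equality in (4), the joint release has
$$D_\alpha\ge2\rho\alpha-\frac{d\ln(2w)}{\alpha-1}.$$
Letting $\alpha\to\infty$ shows that our value $2\rho$ is optimal for this release.

The printed claim fails even with secret hashes and a single query. Let $d=2m-1$ and $\tau(t)=\Pr(Z_{11}>t)$, so that $\ln\tau(t)=-t^2/(2\sigma^2)+O(\ln t)$ as $t\to\infty$. Let $P_x,P_y$ be the laws of $\widehat f(x)$ on the two databases, and let $A=(-\infty,1-2\alpha)$.

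On $\{x\}$, every row reads $1$ plus noise. On $\{y\}$, each row reads $-1$ plus noise with probability $1/(2w)$. The median lies in $A$ exactly when at least $m$ readings do, so
$$P_x(A)\le2^d\tau(2\alpha)^m,\qquad P_y(A)\ge\Big(\frac{\tau(2\alpha-2)}{2w}\Big)^m.$$
By data processing, as $\alpha\to\infty$ with the other parameters fixed,
$$D_\alpha(P_y\|P_x)\ge\frac\alpha{\alpha-1}\ln P_y(A)-\ln P_x(A)\ge\frac{2m\alpha}{\sigma^2}-O(\ln\alpha).$$
Since $2m/\sigma^2=(1+1/d)\rho$, this exceeds $\rho\alpha$ for large $\alpha$.

## References

References [2]–[8] are cited from memory.

1. F. Zhao, D. Qiao, R. Redberg, D. Agrawal, A. El Abbadi, Y.-X. Wang. Differentially private linear sketches: efficient implementations and applications. NeurIPS, 2022.
2. G. Cormode, S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. *Journal of Algorithms*, 2005.
3. M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP, 2002.
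4. R. Pagh, M. Thorup. Improved utility analysis of private CountSketch. NeurIPS, 2022.
5. G. Minton, E. Price. Improved concentration bounds for Count-Sketch. SODA, 2014.
6. K. G. Larsen, R. Pagh, J. Tětek. CountSketches, feature hashing and the median of three. ICML, 2021.
7. M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC, 2016.
8. T. van Erven, P. Harremoës. Rényi divergence and Kullback–Leibler divergence. *IEEE Transactions on Information Theory*, 2014.
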